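\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A Sharp Form of the Theorem of Scott and Swarup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\to H\to G\to Q\to 1$ be an exact sequence of infinite hyperbolic groups, and let $K\le H$ be a subgroup of rank $r$ which is quasiconvex in $G$. In the theorems of Scott--Swarup and Mitra, $K$ may be any finitely generated subgroup of infinite index in $H$. If $H$ is free, we show that word length in a Stallings basis of $K$ is at most $C^r$ times word length in $G$, with $C$ independent of $K$. For arbitrary $H$, if $K$ has generators of length at most $\ell$, then geodesics of $G$ between points of $K$ stay within $C(r+\log\ell)$ of geodesics of $H$. The dependence on the rank is optimal for every such sequence.
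\end{abstract}

\maketitle

\section{Introduction}

In the fiber group of a closed fibered hyperbolic 3-manifold, finitely generated subgroups of infinite index are quasiconvex in the 3-manifold group. This is a theorem of Scott and Swarup \cite{SS}. Its counterpart for free groups is due to Mitra:

\medskip

{\bf Theorem} \cite{Mitra} {\it Suppose that $\phi$ is a fully irreducible automorphism of a free group $H$ and that $G=H\rtimes_\phi\mathbb Z$ is hyperbolic. Then every finitely generated subgroup of infinite index in $H$ is quasiconvex in $G$.}

\medskip

Dowdall, Kent and Leininger \cite{DKL} proved the same for all hyperbolic extensions of surface groups. Dowdall and Taylor \cite{DT} and Mj and Rafi \cite{MR} proved it for hyperbolic extensions of free groups by convex cocompact groups. Ghosh \cite{Ghosh} studied reducible automorphisms, and Linton \cite{Linton} determined which mapping tori of free groups are locally quasiconvex. These results are qualitative. Uniformity over subgroups of bounded rank has been studied by Nielsen and carrier graph methods \cite{KW,Souto,KL}, where generators are chosen by minimizing length in the ambient space. We know of no earlier determination of the rate at which the constants in the above theorems grow with the subgroup.

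We find this rate, with no restriction on the fiber, the quotient or the monodromy. Write $\Gamma_H\subset\Gamma_G$ for the Cayley graphs and $|\cdot|_H$, $|\cdot|_G$ for word lengths. When $H$ is free we generate it by a basis. A {\it Stallings basis} of $K\le H$ is then the basis given by a spanning tree in the based Stallings graph of $K$.

\medskip

{\bf Theorem \ref{main}} {\it Let $1\to H\to G\to Q\to 1$ be an exact sequence of infinite hyperbolic groups. There is a constant $C$ with the following property. Let $r,\ell\ge1$ be integers, and let $K\le H$ be quasiconvex in $G$, of rank at most $r$, and generated by elements of $H$-length at most $\ell$. Then for all $k\in K$:
\begin{enumerate}
\item if $H$ is free and $\mathcal B$ is a Stallings basis of $K$, then $|k|_{\mathcal B}\le C^r|k|_G$;
\item $|k|_H\le C^r\ell\,|k|_G$;
\item every geodesic from $1$ to $k$ in $\Gamma_G$ lies within $C(r+\log\ell)$ of every geodesic from $1$ to $k$ in $\Gamma_H$.
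\end{enumerate}}

\medskip

In the settings of \cite{SS,Mitra,DKL,DT,MR} this applies to all finitely generated subgroups of infinite index in $H$. The bound in (1) involves only the rank, although the basis is chosen without reference to $G$. For cyclic quotients there is a second bound of this kind.

\medskip

{\bf Theorem \ref{orbits}} {\it Let $H$ and $G=H\rtimes_\phi\mathbb Z$ be infinite hyperbolic groups. There is a constant $C$ such that, if $K\le H$ is quasiconvex in $G$ and has rank at most $r$, and $w\in H$ has infinite order, then $\phi^j(w)$ is conjugate in $H$ into $K$ for at most $Cr$ integers $j$.}

\medskip

Theorem \ref{sharp} shows that, for {\it every} such sequence, the dependence on $r$ in both theorems is best possible up to the value of $C$. It also shows that $r+\log\ell$ is the right order in (3) for all $\ell\ge r$. We make no claim of optimality when $\ell$ is much smaller than $r$.

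Here is the idea for $H$ free and $Q=\mathbb Z$. Follow the Stallings graph of $\phi^t(K)$ as $t$ increases. It consists of $O(r)$ arcs between branch points. An arc which contains a long segment stretched by $\phi$ survives forever, so such arcs appear only $O(r)$ times. Delete them, and count the lifts of a stretched segment of fixed length to what remains. There are $O(r)$ lifts. On passing to a piece of the image of the segment, the count does not decrease, except by a bounded amount for each newly deleted arc. If it stays constant for a definite time, the set of lifts is invariant under a subgroup which is periodic under $\phi$ up to conjugacy. Then $K$ virtually contains such a subgroup and is distorted. So the branch points of the graph can spread apart at only $O(r)$ times, and this gives the factor $C^r$.

Obtaining periodicity from a long family of bounded pieces is the principle of the covering theorem of Thurston and Canary \cite{Canary}; compare also \cite[Proposition 2.4]{BFH}. Counts of lifts to Stallings graphs underlie the subset currents of Kapovich and Nagnibeda \cite{KN}. The fiberwise projections in Section 4 are those of Mitra's ladder \cite{MitraCT}.

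\section{Fibers and Centers}

Fix an exact sequence $1\to H\to G\to Q\to1$ of infinite hyperbolic groups, and a finite generating set of $G$ which includes one of $H$. Give $Q$ the image generating set. A {\it constant} may depend on these data, but never on the subgroup $K$. The constants $c$ and $C$ may change from one statement to the next. Throughout, $r\ge1$.

The group $H$ is non-elementary, since an infinite virtually cyclic subgroup of $G$ has finite index in its normalizer. We use three known results.

\begin{enumerate}
\item[(A)] $H$ is virtually a free product of hyperbolic surface groups and free groups \cite[Theorem 1.1]{LMM}. Fix a characteristic subgroup $H_0$ of finite index which is a free product of closed orientable hyperbolic surface groups and infinite cyclic groups. It follows that finitely generated subgroups of $H$ are quasiconvex in $H$, and that they are separable \cite{Scott,Burns}.
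\item[(B)] There is a Lipschitz set-theoretic section $\sigma:Q\to G$ with $\sigma(1)=1$ \cite{Mosher}.
\end{enumerate}
For $b\in Q$ and $x,y\in H$ put
$$d_b(x,y)=|\sigma(b)^{-1}x^{-1}y\,\sigma(b)|_H .$$
This is a left-invariant word metric on $H$. Its Cayley graph $X_b$ is isomorphic to $\Gamma_H$ by an automorphism of $H$, and equals $\Gamma_H$ when $b$ is the identity.
\begin{enumerate}
\item[(C)] (Flaring.) There are integers $m,L_0\ge1$ such that, if $b^-,b,b^+$ lie in this order on a geodesic of $Q$ at spacing $m$ and $d_b(x,y)\ge L_0$, then
$$\max\{d_{b^-}(x,y),d_{b^+}(x,y)\}\ge4d_b(x,y).$$
\end{enumerate}
This is \cite[Proposition 5.8]{MS} for the sections $x\sigma$ and $y\sigma$, iterated until the stretch factor is at least $4$.

\medskip

{\bf Definition :} {\it Let $\gamma=[x,y]$ be an oriented geodesic between vertices of $X_b$. The {\bf position} of $z\in H$ along $\gamma$ is the Gromov product
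$$p_\gamma(z)=(z\cdot y)_x=\tfrac12\bigl(d_b(x,z)+d_b(x,y)-d_b(z,y)\bigr).$$
The {\bf projection} $\pi_\gamma(z)$ is the vertex of $\gamma$ at distance $\lfloor p_\gamma(z)\rfloor$ from $x$. A {\bf center} of $K\le H$ in $X_b$ is a vertex $\pi_{[u,v]}(w)$ with $u,v,w\in K$.}

\medskip

The function $p_\gamma$ is $1$-Lipschitz. Let $\Gamma_H$ be $\delta$-hyperbolic, with $\delta\ge1$ an integer, and write $O(\delta)$ for a quantity bounded by a universal multiple of $\delta$. A configuration of boundedly many points and geodesics in $X_b$ can be approximated by a tree with error $O(\delta)$ \cite[Chapter 2]{GH}. All estimates below with such an error are read off from the tree. Fix an integer $\kappa$, a universal multiple of $\delta$, which exceeds ten times each of the finitely many errors that occur.

Choose an integer $M\ge2$ so that $d_b$ and $d_{b'}$ are $M$-bi-Lipschitz whenever $d_Q(b,b')\le m$. Quasi-isometries of hyperbolic spaces coarsely preserve centers of triangles. So there is an integer $B$ such that, for these $b,b'$ and for geodesics $\gamma\subset X_b$ and $\gamma'\subset X_{b'}$ from $x$ to $y$,
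\begin{equation}\label{bc}
d_{b'}(\pi_\gamma(z),\pi_{\gamma'}(z))\le B\quad\text{for all }z\in H.
\end{equation}
In particular each vertex of $\gamma$ lies within $d_{b'}$-distance $B$ of $\gamma'$.

\begin{lemma}\label{centers}
There is a constant $c$ such that, if $K\le H$ has rank at most $r$, the centers of $K$ in any $X_b$ form at most $cr$ orbits under $K$.
\end{lemma}

{\bf Proof :} We may assume $X_b=\Gamma_H$. If $H$ is free, the orbits of centers are the base vertex and the branch vertices of the Stallings graph, and there are at most $2r$ of these.

In general write $H_0=\pi_1(\Sigma,o)$, where $\Sigma$ is a wedge at $o$ of closed hyperbolic surfaces and circles. Let $e=[H:H_0]$ and $K_0=K\cap H_0$, so that $\rank K_0\le er$. Fix an $H_0$-equivariant quasi-isometry $H\to H_0\tilde o\subset\widetilde\Sigma$. The image $E$ of $K$ consists of at most $e$ orbits of $K_0$. It suffices to cover the centers of triangles with vertices in $E$ by $cr$ orbits, under $K_0$, of balls of constant radius.

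Call the planes and lines making up $\widetilde\Sigma$ {\it sheets}. The incidence graph of sheets and points of $H_0\tilde o$ is a tree with trivial edge stabilizers. Let $\mathcal T$ be the subtree spanned by $E$. Then $Z=K_0\backslash\mathcal T$ is a finite graph with vertex groups $K_v$, and by Grushko's theorem
$$\rank K_0=b_1(Z)+\sum_v\rank K_v .$$
Call a vertex of $Z$ essential if it comes from $E$, has non-trivial group, or has valence at least three. All other vertices have valence two. As $\sum_v(\val v-2)=2b_1(Z)-2$, both the number of essential vertices and the sum of their valences are at most a constant times $r$.

The median in $\mathcal T$ of three points of $E$ lies over an essential vertex $v$. If it is a point of $H_0\tilde o$, it is a center of their triangle. Otherwise it is a sheet $Y$. Let $E_Y\subset Y$ be the set of its neighbors in $\mathcal T$; this consists of $\val v$ orbits of $K_v$. The center of the triangle is then the center of three points of $E_Y$. If $Y$ is a line, this is a point of $E_Y$.

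If $Y$ is a plane, let $D$ be the closed convex hull of $E_Y$. The quotient $K_v\backslash D$ either has area zero, or is a compact surface whose boundary is piecewise geodesic with at most $\val v$ corners. By Gauss--Bonnet its area is at most $2\pi\rank K_v+\pi\val v$. A hyperbolic triangle with inradius at most $1/4$ has its incenter within distance $1$ of a vertex. Every other triangle with vertices in $E_Y$ contains a disk of radius $\epsilon$ about its incenter which embeds in $K_v\backslash D$, where $\epsilon>0$ depends only on $\Sigma$. A maximal $2\epsilon$-separated set of such incenters in the quotient therefore has at most a constant times $\rank K_v+\val v$ elements. Summing over the essential vertices proves the lemma. $\Box$

\medskip

{\bf Definition :} {\it A subgroup $A\le H$ is {\bf periodic} if it is infinite, finitely generated, and normalized by an element of $G$ whose image in $Q$ has infinite order. A subgroup $K$ {\bf virtually contains} $A$ if $[A:A\cap K]<\infty$.}

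\medskip

Recall that a quasiconvex subgroup $A$ of a hyperbolic group has finite height \cite{GMRS}: for some $n$, any $n+1$ conjugates $h_iAh_i^{-1}$ with distinct cosets $h_iA$ have finite intersection. Part (2) below is an observation of Scott; see \cite[Lemma 6.0.6]{BFHa}.

\begin{lemma}\label{lerf}
Let $A\le H$ be infinite and finitely generated, and let $\alpha$ be an automorphism of $H$.
\begin{enumerate}
\item If $A$ is periodic, no subgroup $K\le H$ which is quasiconvex in $G$ virtually contains $A$.
\item If $\alpha(A)\le A$, then $\alpha(A)=A$.
\item If $A$ virtually contains $\alpha(A)$, then $\alpha(A)$ virtually contains $A$.
\end{enumerate}
\end{lemma}

{\bf Proof :} (1) Otherwise $A\cap K$ is finitely generated. It is undistorted in $H$, hence in $K$, hence in $G$. So $A$ is quasiconvex in $G$. It has infinite index in its normalizer, contrary to finite height.

For the rest, note that if $\alpha^j(A_0)\le A$ for all $j\ge0$, then $\alpha^{-1}(A_0)\le A$. Indeed, on the quotient of $H$ by a characteristic subgroup $H'$ of finite index, $\alpha^{-1}$ agrees with a non-negative power of $\alpha$. So $\alpha^{-1}(A_0)\le AH'$, and the groups $AH'$ intersect in $A$ by separability. Taking $A_0=A$ gives (2).

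In (3), $A$ virtually contains $\alpha^j(A)$ for all $j\ge0$, and so does $hAh^{-1}$ for each $h\in\alpha^j(A)$. Hence $[\alpha^j(A):\alpha^j(A)\cap A]\le n$, where $n$ is the height of $A$ in $H$. Take for $A_0$ the intersection of the finitely many subgroups of index at most $n$ in $A$. We get $A_0\le\alpha(A)$. $\Box$

\section{Tiles and Cuts}

Put $\beta=B+10M\kappa$ and fix an even integer $L\ge\max\{L_0,100M\beta\}$. Let $b_0,\dots,b_{T+1}$ lie in order on a geodesic of $Q$ at spacing $m$. Write $d_t$ and $X_t$ for $d_{b_t}$ and $X_{b_t}$, and call the integers $0,\dots,T$ {\it times}. No constant will depend on this sequence.

A pair $(x,y)$ is {\it expanding} at time $t$ if $d_{t+1}(x,y)\ge4d_t(x,y)$. By flaring, this holds whenever
\begin{equation}\label{flare}
d_t(x,y)\ge L\quad\text{and}\quad d_{t-1}(x,y)<4d_t(x,y).
\end{equation}

\medskip

{\bf Definition :} {\it A {\bf tile} at time $t$ is an oriented geodesic $\tau=[x,y]$ of length $L$ in $X_t$ whose endpoints are expanding at time $t$. For $t<T$, a {\bf child} of $\tau$ is a subsegment of length $L$ of a geodesic from $x$ to $y$ in $X_{t+1}$, with the induced orientation, at distance at least $\beta$ from $x$ and from $y$.}

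\medskip

Children exist, because $d_{t+1}(x,y)\ge4L$. The group $H$ acts freely on tiles and preserves the relation of being a child. Let $\mathcal D_j(\tau)$ be the set of descendants of $\tau$ in the $j$-th generation.

\begin{lemma}\label{child}
Let $\tau$ be a tile at time $t$ and $\tau'$ a child of $\tau$.
\begin{enumerate}
\item $\tau'$ is a tile at time $t+1$.
\item If $p_\tau(z)\le10\kappa$ then $p_{\tau'}(z)\le\kappa$. If $p_\tau(z)\ge L-10\kappa$ then $p_{\tau'}(z)\ge L-\kappa$.
\item For $0\le j\le T-t$ there are endpoints $x_j,y_j$ of tiles of $\mathcal D_j(\tau)$ with $d_{t+j}(x_j,y_j)\ge3^jL$ and, for $j\ge1$,
$$d_{t+j}(x_{j-1},x_j)=d_{t+j}(y_{j-1},y_j)=\beta .$$
\end{enumerate}
\end{lemma}

{\bf Proof :} (1) The endpoints of $\tau'$ lie within $d_t$-distance $B$ of $\tau$. So their $d_t$-distance is at most $L+2B<4L$, and (\ref{flare}) applies.

(2) Let $\tau=[x,y]$, and let $\gamma'\supset\tau'$ be the geodesic from $x$ to $y$ in the definition of a child. If $p_\tau(z)\le10\kappa$, then (\ref{bc}) gives $d_{t+1}(x,\pi_{\gamma'}(z))\le\beta$. So $z$ projects to $\gamma'$ no later than the start of $\tau'$, and $p_{\tau'}(z)=O(\delta)$. The other end is similar.

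(3) Let $x_j$ be the initial vertex of a descendant obtained by always choosing an earliest child. Let $y_j$ be the terminal vertex of one obtained by always choosing a latest child. The displayed equalities hold. Put $D_j=d_{t+j}(x_j,y_j)$, and suppose inductively that $D_j\ge L$ and that $(x_j,y_j)$ is expanding at time $t+j$. Then
$$D_{j+1}\ge4D_j-2\beta\ge3D_j,\qquad d_{t+j}(x_{j+1},y_{j+1})\le D_j+2M\beta<4D_{j+1}.$$
By (\ref{flare}) the induction continues. $\Box$

\begin{lemma}\label{returns}
There are a constant $N$ and a finite set $\mathcal A$ of periodic subgroups, independent of the sequence $(b_t)$, with the following property. If $\tau$ is a tile at time $t\le T-N$, then the group
$$J(\tau)=\langle h\in H: h\mathcal D_N(\tau)\cap\mathcal D_N(\tau)\ne\emptyset\rangle$$
contains a $G$-conjugate of a member of $\mathcal A$.
\end{lemma}

{\bf Proof :} Write $\mathcal D_j=\mathcal D_j(\tau)$, and let $J_j$ be generated by the $h\in H$ with $h\mathcal D_j\cap\mathcal D_j\ne\emptyset$. An element carrying one tile to another does the same to their children. So $J_j\le J_{j+1}$.

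Call two tiles at the same time {\it adjacent} if their initial vertices are within $\kappa$ of each other, and so are their terminal vertices. The children of one tile form a connected set for this relation: we can slide a child along its geodesic, and geodesics with the same endpoints $O(\delta)$-fellow travel. If two tiles are adjacent, the geodesics carrying their children have length at least $4L$ and endpoints within $M\kappa$. So a child of the first which starts at distance $L$ along its geodesic is adjacent to a child of the second. By induction each $\mathcal D_j$ is connected.

Lemma \ref{child}(3) now gives $|\mathcal D_j|\ge(3^j-1)L/\kappa$. Let $P$ be the number of $H$-orbits of oriented geodesics of length $L$ in $\Gamma_H$. The set $\mathcal D_j$ meets at most $P$ orbits of $J_j$, so $|J_j|\ge|\mathcal D_j|/P$. Finite subgroups of $H$ have bounded order. Hence there is a constant $j_0$ such that $J_j$ is infinite for $j\ge j_0$.

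The adjacency graph on $J_j\mathcal D_j$ is connected, since each generator of $J_j$ moves $\mathcal D_j$ to a set meeting it. The group $J_j$ acts freely on its vertices with at most $P$ orbits. It is therefore generated by elements moving any given vertex through at most $2P$ edges. Thus it is generated by elements $h$ with $d_{t+j}(x_j,hx_j)\le2P\kappa$, where $x_j$ is as in Lemma \ref{child}. Put $g_j=x_j\sigma(b_{t+j})$. Then $g_j^{-1}J_jg_j$ belongs to the finite set $\mathcal F$ of subgroups of $H$ generated by elements of length at most $2P\kappa$.

Let $f$ bound the orders of finite subgroups of $Q$, and put $N=j_0+f|\mathcal F|$. There are $f+1$ indices $j\in[j_0,N]$ for which $g_j^{-1}J_jg_j$ is the same group $A$. Let $i$ be the least of them. For each such $j$, the inclusion $J_i\le J_j$ says that $g_j^{-1}g_i$ conjugates $A$ into itself. By Lemma \ref{lerf}(2) it normalizes $A$. These $f+1$ elements have distinct images in $Q$. So the normalizer of $A$ has infinite image in $Q$, and this image contains an element of infinite order \cite[Chapter 8]{GH}. Thus $A$ is periodic. Take $\mathcal A$ to be the set of periodic members of $\mathcal F$. $\Box$

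\medskip

{\bf Definition :} {\it A finitely generated subgroup $K\le H$ is {\bf admissible} if it virtually contains no $G$-conjugate of a member of $\mathcal A$.}

\medskip

By Lemma \ref{lerf}(1), subgroups of $H$ which are quasiconvex in $G$ are admissible. For the rest of this section, $K$ is admissible of rank at most $r$.

\medskip

{\bf Definition :} {\it A set $U\subset H$ {\bf crosses} a tile $\tau$ if it contains points $u,v$ with $p_\tau(u)\le3\kappa$ and $p_\tau(v)\ge L-3\kappa$. The tile $\tau$ {\bf cuts} $K$ if $K$ crosses $\tau$ and is the union of
$$U=\{k\in K:p_\tau(k)\le5\kappa\}\quad\text{and}\quad V=\{k\in K:p_\tau(k)\ge L-5\kappa\}.$$
The partition $\{U,V\}$ is then a {\bf cut}, with {\bf sides} $U$ and $V$. Let $\mathcal C_t$ be the set of cuts made by tiles at time $t$. A tile at time $t$ is {\bf inner} if it is crossed by $K$ and by some side of each cut in $\mathcal C_t$.}

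\medskip

Cuts play the role of the deleted arcs of the Introduction, and inner tiles that of the segments which avoid them. Both notions are $K$-invariant. By Lemma \ref{child}(2), the children of a cutting tile make the same cut. So $\mathcal C_t\subset\mathcal C_{t+1}$. Let $n_t$ be the number of $K$-orbits in $\mathcal C_t$.

\begin{lemma}\label{cuts}
There is an integer constant $c$ such that:
\begin{enumerate}
\item at each time there are at most $cr$ orbits of inner tiles under $K$;
\item $n_t\le cr$;
\item the tiles at time $t+1$ which are children of inner tiles, but are not inner, form at most $c(n_{t+1}-n_t)$ orbits under $K$.
\end{enumerate}
\end{lemma}

{\bf Proof :} (1) An inner tile $\tau$ does not cut $K$, since neither side of its own cut would cross it. So there are $u,v,w\in K$ with
$$p_\tau(u)\le3\kappa,\qquad5\kappa<p_\tau(w)<L-5\kappa,\qquad p_\tau(v)\ge L-3\kappa .$$
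The center $\pi_{[u,v]}(w)$ is then within $O(\delta)$ of $\pi_\tau(w)$. Thus every inner tile passes within $\kappa$ of a center, and Lemma \ref{centers} applies.

(2) Let $o$ be the midpoint of a tile making the cut $\{U,V\}$. For $u,u'\in U$ and $v\in V$ we have $(u\cdot v)_o=O(\delta)$ and $(u\cdot u')_o\ge L/3$. Choose $u_0,u_1\in U$, possibly equal, minimizing $\rho=(u_0\cdot u_1)_o$. Let $z_U$ be the vertex of $[o,u_0]$ at distance $\lfloor\rho\rfloor$ from $o$. Define $z_V$ in the same way.

Every geodesic from $o$ to a point of $U$ passes within $O(\delta)$ of $z_U$. Also, $z_U$ is within $O(\delta)$ of the center $\pi_{[u_0,u_1]}(v)$ for $v\in V$. Let $z'$ be the vertex of $[o,z_U]$ at distance $\kappa$ from $z_U$. The difference $d_t(k,z')-d_t(k,z_U)$ is $\kappa+O(\delta)$ for $k\in U$, and is $-\kappa+O(\delta)$ for $k\in V$. Hence
$$U=\{k\in K:d_t(k,z_U)<d_t(k,z')\}.$$
So every cut is recovered, by a $K$-equivariant rule, from two vertices within $2\kappa$ of a center. Lemma \ref{centers} applies again.

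(3) Let $\tau'$ be a child of an inner tile, and suppose that $\tau'$ is not inner. By Lemma \ref{child}(2), $K$ has points of position at most $\kappa$ and at least $L-\kappa$ along $\tau'$, and each cut in $\mathcal C_t$ has a side crossing $\tau'$. So there is a cut $\{U,V\}\in\mathcal C_{t+1}\setminus\mathcal C_t$ neither side of which crosses $\tau'$. It suffices to bound the number of such $\tau'$ for a given cut by a constant. Work in $X_{t+1}$, with the notation of (2).

By the proof of (1) and by (\ref{bc}), $\tau'$ lies in the ball of radius $R=3ML$ about a center $z$. Two of the three elements of $K$ defining $z$ lie on the same side, say $U$. Then $z$ is within $O(\delta)$ of a geodesic between points of $U$, so $[o,z]$ passes within $O(\delta)$ of $z_U$. So does $[v,z]$ for every $v\in V$. Since $(u_0\cdot u_1)_o=\rho$, so does $[u_i,z]$ for some $i\in\{0,1\}$.

Suppose that $d_{t+1}(z,z_U)>2R$. Then the geodesics from $u_i$, and from each $v\in V$, to the endpoints of $\tau'$ also pass within $O(\delta)$ of $z_U$. Therefore
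$$p_{\tau'}(u_i)=p_{\tau'}(v)+O(\delta)\quad\text{for all }v\in V.$$
Take two points of $K$ of position at most $\kappa$ and at least $L-\kappa$, and replace any which lies in $V$ by $u_i$. We find that $U$ crosses $\tau'$, a contradiction. So $\tau'$ lies in the ball of radius $3R$ about $z_U$ or $z_V$, which gives the bound. $\Box$

\medskip

{\bf Definition :} {\it A time $t$ is {\bf active} if there is an inner tile at time $t$, or if $t\ge1$ and $\mathcal C_t\ne\mathcal C_{t-1}$.}

\begin{prop}\label{active}
There is a constant $C$ such that at most $Cr$ times are active.
\end{prop}

{\bf Proof :} For a tile $\tau$ put
$$S(\tau)=\{Kh\in K\backslash H:h\tau\text{ is inner}\}.$$
Then $S(h\tau)=S(\tau)h^{-1}$. Let $s_t$ be the maximum of $|S(\tau)|$ over tiles at time $t$, or zero if there are none. Let $c$ be as in Lemma \ref{cuts}. Since $H$ acts freely on tiles, $s_t\le cr$, and for each child $\tau'$ of a tile $\tau$ at time $t$,
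\begin{equation}\label{loss}
|S(\tau)\setminus S(\tau')|\le c(n_{t+1}-n_t).
\end{equation}
So the integer
$$\Phi_t=s_t+(c+1)n_t$$
is non-decreasing in $t$, and it increases whenever $n_t$ does. It lies between $0$ and $c(c+2)r$.

We claim that $\Phi_{t+N}>\Phi_t$ if there is an inner tile at time $t\le T-N$. If not, both $n$ and $s$ are constant on $[t,t+N]$. Choose $\tau$ with $|S(\tau)|=s_t>0$. After translating, we may assume that $\tau$ is inner. By (\ref{loss}), each $\tau'\in\mathcal D_N(\tau)$ has $S(\tau')\supset S(\tau)$, and equality holds because $s_{t+N}=s_t$. If $\tau'$ and $h\tau'$ both belong to $\mathcal D_N(\tau)$, it follows that $S(\tau)h^{-1}=S(\tau)$.

Thus the finite set $S(\tau)$ is invariant under $J(\tau)$, and it contains the trivial coset. So $K$ virtually contains $J(\tau)$. By Lemma \ref{returns} this contradicts admissibility, and the claim follows.

Hence each residue class modulo $N$ contains at most $c(c+2)r+1$ times with an inner tile. There are at most $cr$ times at which $\mathcal C_t$ changes. $\Box$

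\section{Distortion in Hyperbolic Extensions}

Let $K$ be admissible of rank at most $r$, and fix $k\in K$. For each $b\in Q$ choose a geodesic $\lambda_b$ from $1$ to $k$ in $X_b$. Write $p_b$ and $\pi_b$ for position along it and projection to it. When $H$ is free, $\pi_b(K)$ consists of the vertices of $\lambda_b$ which lie in $K$ or at which the subtree spanned by $K$ branches. We show that the number of these is the same in all fibers, up to a factor $C^r$.

\begin{prop}\label{compare}
There is a constant $C$ such that $|\pi_{b'}(W)|\le C^r|\pi_b(W)|$ for all $b,b'\in Q$ and all $W\subset K$.
\end{prop}

{\bf Proof :} If $d_Q(b,b')\le m$, then (\ref{bc}) gives the inequality with the factor $2B+1$. Otherwise choose $b=b_0,\dots,b_{T+1}$ at spacing $m$ on a geodesic from $b$ to $b'$, with $d_Q(b_{T+1},b')<m$. Index everything by time, as in Section 3. For $u,v\in K$ put $\Delta_t=|p_t(u)-p_t(v)|$.

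We claim that if $t<s$ are times, $\Delta_t\le L/2$, and no time in $(t,s]$ is active, then $\Delta_s<L$. Suppose not, and take $s>t$ least with $\Delta_s\ge L$. Say $p_s(u)+L\le p_s(v)$. Let $\tau$ be the subsegment of $\lambda_s$ of length $L$ starting at $\pi_s(u)$. It lies between $\pi_s(u)$ and $\pi_s(v)$. By (\ref{bc}) these two vertices have $d_{s-1}$-distance at most $L+1+2B$, and so the endpoints of $\tau$ have $d_{s-1}$-distance at most $L+1+4B<4L$. By (\ref{flare}), $\tau$ is a tile.

The points $1,u$ have position at most $\kappa$ along $\tau$, and $v,k$ have position at least $L-\kappa$. Since $\tau$ is not inner, some cut in $\mathcal C_s=\mathcal C_t$ has $1,u$ on one side and $v,k$ on the other. Considering a tile which makes this cut at time $t$, we get
$$\Delta_t\ge L-10\kappa-O(\delta)>L/2 .$$
This contradiction proves the claim.

Apply the claim to points with the same projection at time $t$. It shows that $|\pi_t(W)|$ grows by a factor at most $L+1$ over any interval of inactive times, however long. At every other step it grows by a factor at most $2B+1$. Proposition \ref{active} completes the proof. $\Box$

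\begin{prop}\label{count}
There is a constant $C$ with the following property. Let $\lambda$ be a geodesic from $1$ to $k$ in $\Gamma_H$, and let $x\neq y$ be vertices of $\lambda$. Then the subsegment $[x,y]$ contains at most $C^rd_G(x,y)$ points of $\pi_\lambda(K)$.
\end{prop}

{\bf Proof :} Take $\lambda$ as the chosen geodesic over the identity of $Q$, and let $x$ precede $y$. Let $x=g_0,\dots,g_n=y$ be a geodesic in $\Gamma_G$. Write $g_i=h_i\sigma(q_i)$ with $h_i\in H$ and $q_i\in Q$. The element
$$\sigma(q_i)^{-1}h_i^{-1}h_{i+1}\sigma(q_i)=g_i^{-1}g_{i+1}\,\sigma(q_{i+1})^{-1}\sigma(q_i)$$
of $H$ has bounded $G$-length. So there is a constant $c_0$ with
\begin{equation}\label{steps}
d_{q_i}(h_i,h_{i+1})\le c_0 .
\end{equation}
Put $c_1=3B+1+Mc_0$, and for $u\in K$ put $f_i(u)=p_{q_i}(h_i)-p_{q_i}(u)$.

Suppose that $f_i(u)\le0$. Then $\pi_{q_i}(h_i)$ lies on a geodesic of $X_{q_i}$ from $1$ to $\pi_{q_i}(u)$. Hence
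$$d_{q_{i+1}}(1,\pi_{q_i}(h_i))\le d_{q_{i+1}}(1,\pi_{q_i}(u))+B .$$
By (\ref{bc}), $p_{q_{i+1}}(h_i)\le p_{q_{i+1}}(u)+3B+1$. By (\ref{steps}) it follows that $f_{i+1}(u)\le c_1$.

Now let $\pi_\lambda(u)\in[x,y]$. Then $f_0(u)\le0$ and $f_n(u)>-1$. Take the first $i$ with $f_i(u)>0$, or $i=n$ if there is none. We see that $u$ belongs to
$$W_i=\{v\in K:|f_i(v)|\le c_1\}.$$
Since $|\pi_{q_i}(W_i)|\le2c_1+2$, Proposition \ref{compare} gives $|\pi_\lambda(W_i)|\le(2c_1+2)C^r$. Sum over $0\le i\le n$ and enlarge $C$. $\Box$

\medskip

The main theorem follows.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $r,\ell\ge1$ be integers, and let $K\le H$ be quasiconvex in $G$, of rank at most $r$, and generated by elements of $H$-length at most $\ell$. Then for all $k\in K$:
\begin{enumerate}
\item if $H$ is free and $\mathcal B$ is a Stallings basis of $K$, then $|k|_{\mathcal B}\le C^r|k|_G$;
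\item $|k|_H\le C^r\ell\,|k|_G$;
\item every geodesic from $1$ to $k$ in $\Gamma_G$ lies within $C(r+\log\ell)$ of every geodesic from $1$ to $k$ in $\Gamma_H$.
\end{enumerate}
\end{theorem}

{\bf Proof :} The subgroup $K$ is admissible. Assume $k\ne1$, and let $\lambda$ be a geodesic from $1$ to $k$ in $\Gamma_H$.

(1) The based Stallings graph is the quotient by $K$ of the subtree of $\Gamma_H$ spanned by $K$. A piece of $\lambda$ between consecutive points of $\pi_\lambda(K)$ maps to an arc whose interior vertices have valence two and differ from the base vertex. Such an arc has at most one edge outside a spanning tree. So $|k|_{\mathcal B}\le|\pi_\lambda(K)|$, and Proposition \ref{count} applies.

(2) Join $1$ to $k$ by a sequence in $K$ with steps of $H$-length at most $\ell$. Projecting it to $\lambda$ shows that consecutive points of $\pi_\lambda(K)$ are at most $\ell$ apart. After enlarging $C$, Proposition \ref{count} gives
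\begin{equation}\label{qg}
d_H(x,y)\le\Lambda\,d_G(x,y)\quad\text{for all vertices }x,y\in\lambda,\qquad\Lambda=C^r\ell .
\end{equation}

(3) Let $z$ be a vertex of the $\Gamma_G$-geodesic at the greatest distance $D$ from $\lambda$. We may assume $D\ge1$. Let $z^\pm$ lie on this geodesic at distance $2D$ on either side of $z$, or be its endpoints if these come first. Let $x^\pm\in\lambda$ be nearest to $z^\pm$, so that $d_G(x^-,x^+)\le6D$. Consider the path from $z^-$ to $x^-$, along $\lambda$ to $x^+$, and on to $z^+$. It avoids the open $D$-ball about $z$, and by (\ref{qg}) it has length at most $8\Lambda D$.

In a $\delta_G$-hyperbolic space, a geodesic lies within $\delta_G\log_2n+1$ of any path of length $n\ge1$ with the same endpoints \cite[III.H.1.6]{BH}. So $D\le\delta_G\log_2(8\Lambda D)+1$. Hence $D$ is at most a constant times $1+\log\Lambda$. $\Box$

\medskip

{\bf Remark :} The proof used only that $K$ is admissible. As $K$ is undistorted in $H$, part (2) shows that admissible subgroups are quasiconvex in $G$. We need this in Section 5.

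\begin{theorem}\label{orbits}
Let $G=H\rtimes_\phi\mathbb Z$. There is a constant $C$ such that, if $K\le H$ is quasiconvex in $G$ and has rank at most $r$, and $w\in H$ has infinite order, then $\phi^j(w)$ is conjugate in $H$ into $K$ for at most $Cr$ integers $j$.
\end{theorem}

{\bf Proof :} Generate $G$ by the generators of $H$ and a stable letter $g$, where $g^{-1}hg=\phi(h)$. Take $\sigma(n)=g^n$ and $b_t=mt$ for all $t\in\mathbb Z$. Thus $d_t(x,y)=|\phi^{mt}(x^{-1}y)|_H$. Proposition \ref{active} applies to every finite interval of times, so the number of active times in $\mathbb Z$ is at most a constant times $r$.

Say that $w$ {\it runs through} a tile $\tau$ if for every $h\in H$ we have
$$p_\tau(w^{-n}h)\le\kappa\quad\text{and}\quad p_\tau(w^nh)\ge L-\kappa\quad\text{for all large }n.$$
Then $w$ also runs through the children of $\tau$. Note that $w^nh$ and $w^n$ have the same limit in $\partial H$, so their positions along a given tile eventually differ by $O(\delta)$. The same holds for negative powers. Let $I(w)$ be the set of times at which $w$ runs through a tile. It depends only on the conjugacy class of $w$ in $H$, and $I(\phi^m(w))=I(w)-1$.

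The set $I(w)$ is non-empty. Indeed, the stable lengths $\|w\|_t=\lim d_t(1,w^n)/n$ are bounded away from zero, as $H$ is hyperbolic. By flaring, $\max\{\|w\|_{t-1},\|w\|_{t+1}\}\ge4\|w\|_t$. So $\|w\|_{t+1}\ge4\|w\|_t$ for some $t$. Take a geodesic of $X_t$ from the repelling to the attracting fixed point of $w$, and divide it into consecutive segments $[v_i,v_{i+1}]$ of length $L$. Then $\lim d_{t+1}(v_0,v_n)/n\ge4L$. Distances are integers, so one of these segments is a tile, and $w$ runs through it.

The set $I(w)$ is bounded below. For suppose that $w$ runs through a tile at time $-j$. The points $x_j,y_j$ of Lemma \ref{child}(3) satisfy
$$d_H(x_j,y_j)\ge3^jL,\qquad d_G(x_j,y_j)\le L+2j(\beta+m).$$
They are endpoints of tiles in $\Gamma_H$ through which $w$ runs. So their $H$-distance from $\langle w\rangle$ is bounded independently of $j$. Since $\langle w\rangle$ is undistorted in $G$, this bounds $j$.

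Now let $w\in K$ and $t=\min I(w)$. We claim that $t-1$ or $t$ is active. Suppose not, and let $w$ run through the tile $\tau$ at time $t$. As $\tau$ is not inner, some cut $\{U,V\}\in\mathcal C_t=\mathcal C_{t-2}$ has no side crossing $\tau$. So we may assume that $w^{-n}\in U$ and $w^n\in V$ for all large $n$. Let $\eta$ make this cut at time $t-2$, oriented from $U$ to $V$. For each $h\in H$ and all large $n$ we have $p_\eta(w^{-n}h)\le6\kappa$ and $p_\eta(w^nh)\ge L-6\kappa$. By Lemma \ref{child}(2), $w$ runs through the children of $\eta$. This contradicts the choice of $t$.

So on elements of infinite order conjugate into $K$, the function $\min I$ takes at most twice as many values as there are active times. For $j$ in a fixed residue class modulo $m$, the numbers $\min I(\phi^j(w))$ are distinct. The theorem follows. $\Box$

\section{Sharpness}

We return to an arbitrary exact sequence of infinite hyperbolic groups. The examples will be long pieces of an infinite cyclic cover, taken inside a smallest periodic subgroup.

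\begin{lemma}\label{minimal}
There are a finitely generated, torsion-free, non-cyclic subgroup $A\le H$, an element $g\in G$ of infinite order in $Q$ which normalizes $A$, and an epimorphism $\theta:A\to\mathbb Z$, such that:
\begin{enumerate}
\item every finitely generated subgroup of infinite index in $A$ is quasiconvex in $G$;
\item $\theta(gag^{-1})=\theta(a)$ for all $a\in A$.
\end{enumerate}
\end{lemma}

{\bf Proof :} The set $\mathcal A$ of Lemma \ref{returns} is non-empty, as it contains $H$. Write $A'\preceq A$ if $A$ virtually contains a $G$-conjugate of $A'$. This is a preorder. Choose $A\in\mathcal A$ minimal for it.

Suppose that a finitely generated $K\le A$ is not quasiconvex in $G$. By the Remark after Theorem \ref{main}, $K$ virtually contains a conjugate of some $A'\in\mathcal A$. Then $A'\preceq A$, so $A\preceq A'$. Thus $K$, and with it $A$, virtually contains a conjugate of $A$. By Lemma \ref{lerf}(3) this conjugate virtually contains $A$. So $K$ has finite index in $A$. This proves (1), which passes to subgroups of finite index.

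Replace $A$ by $A\cap H_0$. It is still normalized by some $g$ of infinite order in $Q$. By Kurosh's theorem it is a free product of closed orientable surface groups and a free group. Conjugation by $g$ permutes the conjugacy classes of the surface factors, so these factors are periodic. By (1) and Lemma \ref{lerf}(1), $A$ is either free or a surface group.

The group $\langle A,g\rangle=A\rtimes\mathbb Z$ contains no $\mathbb Z^2$. It is therefore a hyperbolic free-by-cyclic group \cite{Brinkmann} or a closed hyperbolic 3-manifold group \cite{Thurston}. Groups of both kinds have a subgroup $G'$ of finite index which maps onto a non-abelian free group \cite{Agol,HW}. As $G'/(A\cap G')\cong\mathbb Z$, some homomorphism $G'\to\mathbb Z$ is non-zero on $A\cap G'$. Replace $A$ by $A\cap G'$, and $g$ by a positive power lying in $G'$. Let $\theta$ be the restriction of this homomorphism, rescaled to be onto. Finally $A$ is not cyclic, again because $G$ contains no $\mathbb Z^2$. $\Box$

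\begin{theorem}\label{sharp}
There is a constant $\epsilon>0$ such that the following hold for all large $r$.
\begin{enumerate}
\item Some $K\le H$, quasiconvex in $G$ and generated by at most $r$ elements of $H$-length at most $r$, contains an element $k$ with $|k|_G\le r$ and $|k|_H\ge e^{\epsilon r}$. If $H$ is free, then also $|k|_{\mathcal B}\ge e^{\epsilon r}$ for every Stallings basis $\mathcal B$ of $K$.
\item If $G=H\rtimes_\phi\mathbb Z$, then for some $w\in H$ of infinite order, $\phi^j(w)$ is conjugate in $H$ into this $K$ for at least $\epsilon r$ integers $j$.
\item For every $\ell\ge r$, some subgroup of $H$, quasiconvex in $G$ and generated by at most $r$ elements of $H$-length at most $\ell$, contains an element $k$ such that no geodesic from $1$ to $k$ in $\Gamma_G$ lies within $\epsilon(r+\log\ell)$ of $H$.
\end{enumerate}
\end{theorem}

{\bf Proof :} Take $A,g,\theta$ from Lemma \ref{minimal} and put $\psi(a)=gag^{-1}$. Choose generators $z,a_1,\dots,a_s$ of $A$ with $\theta(z)=1$, $\theta(a_p)=0$ and $a_1\ne1$. Put
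$$K_n=\langle z^ia_pz^{-i}:|i|\le n,\ 1\le p\le s\rangle .$$
The union of these groups is $\ker\theta$. So each has infinite index in $A$ and is quasiconvex in $G$.

Choose an integer $c\ge1$ such that $K_c$ contains $\psi(z)z^{-1}$ and all the $\psi(a_p)$. The element $\psi(z)^iz^{-i}$ is a product of conjugates of $(\psi(z)z^{-1})^{\pm1}$ by powers $z^q$ with $|q|\le|i|$. So it lies in $K_{c+|i|}$. Hence $\psi(K_n)\le K_{n+c}$, and the elements $w_j=\psi^j(a_1)$ satisfy
$$w_0,\dots,w_j\in K_{cj}.$$

Clearly $|w_j|_G$ grows at most linearly and $|w_j|_H$ at most exponentially. We claim that $|w_j|_H\ge e^{\epsilon_0j}$ for some $\epsilon_0>0$ and all large $j$. The elements $a_1$ and $g$ have infinite order and no common non-trivial power. So $g^{-j}$ and $a_1g^{-j}$ converge to distinct points of $\partial G$, and geodesics joining them pass within a bounded distance of $1$. They are also joined by a path of length $|w_j|_H$ in the coset $g^{-j}H$, whose distance from $1$ grows linearly in $j$. The claim follows from \cite[III.H.1.6]{BH}.

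Take $K=K_{cj}$ and $k=w_j$, with $j=\lfloor\epsilon_1r\rfloor$ for a small constant $\epsilon_1>0$. This gives the first assertion of (1). If $H$ is free, the Stallings graph of $K$ has at most $r^2$ edges. So the elements of $\mathcal B$ have $H$-length at most $2r^2+1$, which gives the second assertion after decreasing $\epsilon$. In (2), conjugation by $g$ agrees with a non-zero power of $\phi$ up to an inner automorphism of $H$, and we take $w=a_1$.

For (3), suppose that a geodesic from $1$ to $w_j$ in $\Gamma_G$ lies within $D$ of $H$. By (\ref{steps}) we have $|w_j|_H\le c_0M^D|w_j|_G$. So $D\ge\epsilon_2j$ for a constant $\epsilon_2>0$ and all large $j$. The subgroup of (1) contains $w_j$ with $j$ comparable to $r$. The cyclic group $\langle w_j\rangle$ is quasiconvex, and we can take $j$ comparable to $\log\ell$ while keeping $|w_j|_H\le\ell$. One of these two subgroups gives (3). $\Box$

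\end{document}
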